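\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def \Q {\mathbb{Q}}
\def \Z {\mathbb{Z}}
\def \Qbar {\overline{\mathbb{Q}}}
\def \cP {\mathcal{P}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\title[Hilbert Irreducibility and Cauchy--Davenport]{Hilbert's Irreducibility Theorem, Quadratic Fields, and the Cauchy--Davenport Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kulkarni and Levin showed that the fibers of a double cover of the projective line over rational points of height at most $B$ generate $\gg B^2/(\log B)^2$ quadratic fields, even when local conditions are imposed and a thin set is removed. We give a short direct proof. It uses neither the theorem of Stewart and Top on binary forms nor the lattice reduction behind that theorem: the required points come from one application of the Cauchy--Davenport inequality.
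\end{abstract}

\maketitle

\section{Introduction}

Number fields with large ideal class groups can be obtained by specializing covers of the projective line \cite{Lev, GL, BG}. To count the fields so obtained, one needs a form of Hilbert's Irreducibility Theorem which says how many \emph{different} fields occur in the fibers.

Curves will be smooth, projective, and geometrically irreducible. We write $H$ for the absolute multiplicative height, so that $H(a/b)=\max\{|a|,|b|\}$ for coprime integers $a,b$, and we use the word \emph{thin} in the sense of \cite[\S 9.1]{Serre}. Extending work of Dvornicich and Zannier \cite{DZ}, Bilu and Gillibert \cite[Th.~3.1]{BG} considered a cover of $\mathbb{P}^1$ over a number field of degree $\ell$, and found $\gg B^\ell/\log B$ fields in the fibers over points of height at most $B$ subject to local conditions. They predicted \cite[Rem.~3.2]{BG} that this could be raised to $B^{2\ell}/(\log B)^A$ for some $A$. Kulkarni and Levin confirmed the prediction for double covers over $\Q$.

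\begin{theorem}[Kulkarni--Levin {\cite[Th.~1.2]{KL}}]
\label{main}
Fix a curve $C$ and a morphism $\phi:C\to\mathbb{P}^1$ of degree $2$, both over $\Q$, together with a finite set $S$ of places of $\Q$, a number $\epsilon>0$, and a thin set $\mho\subset\Q$. There is a constant $c>0$ such that, for every sufficiently large $B$, the points $P\in C(\Qbar)$ with
\begin{equation}
\label{conditions}
\phi(P)\in\Q\setminus\mho,\qquad |\phi(P)|_v<\epsilon\ \text{ for all } v\in S,\qquad H(\phi(P))\le B
\end{equation}
generate at least $cB^2/(\log B)^2$ distinct quadratic fields $\Q(P)$.
\end{theorem}

They deduce, for example, that for each $m>1$ there are $\gg X^{1/m}/(\log X)^2$ imaginary quadratic fields of absolute discriminant at most $X$ whose class group contains $(\Z/m\Z)^2$.

Their proof rests on a theorem of Stewart and Top \cite[Th.~2]{ST} about squarefree parts of values of binary forms. That theorem does not control the signs of the variables, so its proof has to be reopened. It has three cases. The main one works with a minimal basis of a lattice attached to a large prime, and Kulkarni and Levin add a lemma replacing this by a short basis with nonnegative entries. A recent version for cones, due to Kimura \cite[Lemma~6.1]{Kim}, also follows the proof in \cite{ST}.

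Our purpose is to prove Theorem \ref{main} directly. The key observation concerns a linear form $x-ry$ modulo a prime $p\le kh^2$. If it is injective on a square of side $h$, then by the Cauchy--Davenport inequality it is surjective on every square of side $kh$. No basis has to be chosen, and since every residue is attained, conditions on signs and congruence classes cost nothing. The only other results we quote for Theorem \ref{main} are the positive density of the primes modulo which a polynomial has a root, and the standard bound for the number of points in a thin set.

The surrounding strategy is not new. Distinguishing fields by large ramified primes is the method of Dvornicich and Zannier, and Lemma \ref{exact} is a form of one of their steps; see the account by Bilu and Luca \cite[\S 3]{BL}, who also use products of primes. From Stewart and Top we take the idea of using primes almost as large as $B^2$, after setting aside those which divide a value of the form at a small point. Inequalities of Cauchy--Davenport type have been used to locate solutions of diagonal congruences by Cochrane, Ostergaard, and Spencer \cite{COS}, and linear congruences in boxes are studied by Ayyad \cite{Ayy}.

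Combined with a standard fact about ramification, the same argument applies in every degree.

\begin{theorem}
\label{general}
Theorem \ref{main} holds for morphisms $\phi$ of any degree $d\ge2$, with fields of degree $d$ in place of quadratic fields.
\end{theorem}

Section \ref{forms} constructs values of a binary form with prescribed large prime factors, and Section \ref{mainproof} deduces Theorem \ref{main}. The last section, which is not needed for Theorem \ref{main}, proves Theorem \ref{general}.

\section{Large prime factors of values of binary forms}
\label{forms}

Fix a positive integer $M$ and a binary form $F\in\Z[X,Y]$ of degree $n\ge2$ with no repeated factor in $\Q[X,Y]$. Throughout, $B$ is sufficiently large in terms of $F$ and $M$. For integers $|a|,|b|\le B$ we then have $|F(a,b)|<B^{n+1/2}$, so that
\begin{equation}
\label{few}
F(a,b)\text{, if nonzero, has at most $2n$ prime factors exceeding $\sqrt B$.}
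\end{equation}

Call a pair of integers $(a,b)$ \emph{admissible} if
\[
0\le a<b\le B\qquad\text{and}\qquad \gcd(b,M)=1.
\]
A \emph{marker} of $(a,b)$ is a product of one or more distinct primes $p>\sqrt B$, each satisfying $\ord_pF(a,b)=1$.

\begin{theorem}
\label{markers}
Suppose that $Y$ divides $F$, or that $F$ has no linear factor over $\Q$. Then $\gg B^2/(\log B)^2$ distinct integers occur as markers of admissible pairs.
\end{theorem}

The polynomial $f(t)=F(t,1)$ is nonconstant and has distinct roots. Let $\cP$ be the set of primes $p\nmid M$ modulo which $f$ has a simple root, and choose such a root $r_p\in\Z$ for each $p\in\cP$. By the Chebotarev density theorem, there is a $\delta>0$ such that
\begin{equation}
\label{density}
\#\{p\in\cP: p\le x\}\sim \delta x/\log x.
\end{equation}

We use two lemmas. The first shows that two solutions of a linear congruence are enough to make $p$ divide a value of $F$ exactly once.

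\begin{lemma}
\label{exact}
Let $p\in\cP$, and let $a,b,a',b'$ be integers with $a\equiv r_pb$ and $a'\equiv r_pb'\pmod p$. If $p\nmid bb'$ and $p^2\nmid a'b-ab'$, then $\ord_pF(a,b)=1$ or $\ord_pF(a',b')=1$.
\end{lemma}

\begin{proof}
The $p$-adic integers $t=a/b$ and $t'=a'/b'$ are congruent to $r_p$ modulo $p$, and are distinct modulo $p^2$. Thus $p$ divides $f(t)$ and $f(t')$, whereas
\[
f(t')-f(t)\equiv f'(r_p)(t'-t)\not\equiv0\pmod{p^2}.
\]
So one of $F(a,b)=b^nf(t)$ and $F(a',b')=(b')^nf(t')$ has valuation $1$.
\end{proof}

The second lemma supplies solutions wherever we want them.

\begin{lemma}
\label{box}
Let $h,k$ be positive integers, let $p\le kh^2$ be a prime not dividing $M$, and let $r\in\Z$. Suppose that $x\equiv ry\pmod p$ has no solution with $0<\max\{|x|,|y|\}\le h$. Then, for any integers $a_0,b_0$, the congruence $a\equiv rb\pmod p$ has a solution
\[
(a,b)=(a_0+Mx,\ b_0+My),\qquad x,y\in\{0,1,\ldots,kh\}.
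\]
\end{lemma}

\begin{proof}
By hypothesis, the residues $x-ry$ with $0\le x,y\le h$ are distinct, so they form a set $A\subset\Z/p\Z$ with $|A|>h^2$. The Cauchy--Davenport inequality \cite{Dav} states that $|U+V|\ge\min\{p,|U|+|V|-1\}$ for nonempty $U,V\subset\Z/p\Z$. Hence the sum of $k$ copies of $A$ has at least $\min\{p,kh^2+1\}=p$ elements. Every residue is therefore of the form $x-ry$ with $0\le x,y\le kh$. Apply this to the residue $M^{-1}(rb_0-a_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markers}]
Suppose first that $F=YG$. Then $G(1,0)\ne0$, because $Y^2\nmid F$. Take $p\in\cP$ and a prime $q$ with
\[
\sqrt B<p\le B/4,\qquad B/2<q\le B,
\]
and choose $1\le a\le p$ with $a\equiv r_pq\pmod p$. The pairs $(a,q)$ and $(a+p,q)$ are admissible. At both of them $\ord_qF=1$, since $G(x,q)\equiv G(1,0)x^{n-1}\not\equiv0\pmod q$ for $0<x<q$. By Lemma \ref{exact}, one of them has the marker $pq$. By \eqref{density} and the prime number theorem, there are $\gg B^2/(\log B)^2$ such products.

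Now suppose that $F$ has no linear factor over $\Q$, and put
\[
k=\left\lceil \frac{40n}{\delta}\log B\right\rceil,\qquad h=\left\lfloor\frac{B}{5Mk}\right\rfloor,\qquad L=Mkh\le \frac B5.
\]
By \eqref{density}, the number of $p\in\cP$ with $B<p\le kh^2$ is asymptotic to $\delta kh^2/(2\log B)$, and hence to $20nh^2$. Discard those which divide some $F(x,y)$ with $0<\max\{|x|,|y|\}\le h$. There are at most $8h^2$ such values, all nonzero, so by \eqref{few} at most $16nh^2$ primes are discarded. At least $h^2\gg B^2/(\log B)^2$ primes remain, and we show that each of them is a marker.

Let $p$ be one of them. Since $x\equiv r_py\pmod p$ implies $p\mid F(x,y)$, Lemma \ref{box} applies with $r=r_p$. Taking $(a_0,b_0)=(0,3L+1)$ and $(2L,3L+1)$, we obtain solutions $(a,b)$ and $(a',b')$ with
\[
0\le a\le L,\qquad 2L\le a'\le 3L,\qquad 3L<b,b'\le5L,\qquad b\equiv b'\equiv1\pmod M.
\]
Both pairs are admissible, and $p\nmid bb'$ because $p>B$. Moreover $a'b>6L^2>ab'$, so $0<a'b-ab'\le B^2<p^2$. By Lemma \ref{exact}, one of the two pairs has the marker $p$.
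\end{proof}

\section{Proof of Theorem \ref{main}}
\label{mainproof}

We recall from \cite[\S 9.7]{Serre} that a thin set $\mho\subset\Q$ satisfies
\begin{equation}
\label{thin}
\#\{\xi\in\mho: H(\xi)\le x\}=O(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We begin by choosing a coordinate on $\mathbb{P}^1$. We may assume that $\infty\in S$. Let $M$ be the product of the finite primes in $S$ and let $\lambda=M/(M+1)$, so that $\lambda^j\to0$ at every place in $S$. In particular, infinitely many rational numbers $\xi$ satisfy $|\xi|_v<\epsilon$ for all $v\in S$. Choose $\sigma\in\mathrm{PGL}_2(\Q)$ which sends $0$ to such a number and, if $\phi$ has a branch point in $\mathbb{P}^1(\Q)$, sends $\infty$ to a branch point. Fix a large $j$ and put $\tau(t)=\sigma(\lambda^jt)$. By continuity, $|t|_v\le1$ implies $|\tau(t)|_v<\epsilon$ for each $v\in S$. Thus, for some constant $c_1$ depending only on $\tau$, every admissible pair satisfies
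\begin{equation}
\label{local}
|\tau(a/b)|_v<\epsilon\ \text{ for all } v\in S,\qquad H(\tau(a/b))\le c_1B.
\end{equation}
The map $\psi=\tau^{-1}\circ\phi$ either is branched over $\infty$ or has no rational branch point.

Write $C$ as $y^2=f(t)$, where $t=\psi$ and $f\in\Z[t]$ is nonconstant with distinct roots. Let $n$ be $\deg f$ rounded up to an even integer, and let $F=Y^nf(X/Y)$. The zeros of $F$ are simple and are the branch points of $\psi$, so Theorem \ref{markers} applies to $F$.

Let $(a,b)$ be an admissible pair with a marker $m$, and write $F(a,b)=Dz^2$ with $D,z\in\Z$ and $D$ squarefree. Then $m\mid D$. A point $P$ with $\phi(P)=\tau(a/b)$ therefore generates the quadratic field
\[
\Q(P)=\Q\bigl(\sqrt{f(a/b)}\bigr)=\Q(\sqrt D).
\]
This field determines $D$, and by \eqref{few} at most $2^{2n}$ markers divide $D$. By Theorem \ref{markers}, we obtain $\gg B^2/(\log B)^2$ distinct quadratic fields. Each value of $\phi(P)$ gives only one field, so by \eqref{thin} and \eqref{local} we lose $O(B)$ fields on requiring $\phi(P)\notin\mho$. The others come from points satisfying \eqref{conditions} with $c_1B$ in place of $B$. Replacing $B$ by $B/c_1$ proves the theorem.
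\end{proof}

\section{Proof of Theorem \ref{general}}

In higher degree, the equation $y^2=f(t)$ is replaced by the following description of ramification in fibers; see \cite[\S 7]{Bilu}, or \cite{Beck} for Galois covers.

\begin{theorem}
\label{ramification}
Let $\psi:C\to\mathbb{P}^1$ be a morphism of curves over $\Q$ of degree at least $2$, and let $F\in\Z[X,Y]$ be a form whose zeros are simple and are the branch points of $\psi$. There is a constant $p_0$ such that the following holds for all primes $p>p_0$ and all coprime integers $a,b$ with $F(a,b)\ne0$. If $p\nmid F(a,b)$, then $p$ is unramified in $\Q(P)$ for every $P\in\psi^{-1}(a/b)$. If $\ord_pF(a,b)=1$, then $p$ ramifies in $\Q(P)$ for some $P\in\psi^{-1}(a/b)$.
\end{theorem}

By the Riemann--Hurwitz formula, $n=\deg F\ge2$. Hence $\ord_pF(a,b)\le1$ implies $p\nmid\gcd(a,b)$, and the assumption that $a$ and $b$ are coprime may be dropped.

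\begin{proof}[Proof of Theorem \ref{general}]
The rational numbers over which the fiber of $\phi$ does not consist of $d$ conjugate points form a thin set \cite[\S 9.2]{Serre}, which we add to $\mho$. Choose $M$, $\tau$, and $\psi$ as in Section \ref{mainproof}, and $F$ as in Theorem \ref{ramification}. For an admissible pair with $F(a,b)\ne0$, let $D(a/b)$ be the product of the primes $p>\sqrt B$ which ramify in $\Q(P)$ for some $P\in\psi^{-1}(a/b)$. By Theorem \ref{ramification}, when $B$ is large, every marker of $(a,b)$ divides $D(a/b)$, which in turn divides $F(a,b)$.

By \eqref{few} and Theorem \ref{markers}, $D(a/b)$ takes $\gg B^2/(\log B)^2$ values. By \eqref{thin} and \eqref{local}, we lose $O(B)$ of them on requiring $\tau(a/b)\notin\mho$. Each remaining fiber consists of $d$ conjugate points $P$, so $\Q(P)$ has degree $d$ and determines $D(a/b)$. We conclude by \eqref{local}, again replacing $B$ by $B/c_1$.
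\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayy} A. Ayyad, \emph{On the congruence $ax-by\equiv c \pmod p$ and the finite field $Z_p$}, Notes Number Theory Discrete Math. \textbf{22} (2016), no.~1, 29--32.

\bibitem{Beck} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. \textbf{419} (1991), 27--53.

\bibitem{Bilu} Yu. Bilu, \emph{Counting number fields in fibers} (with an appendix by J. Gillibert), Math. Z. \textbf{288} (2018), 541--563; arXiv:1606.02341.

\bibitem{BG} Yu. Bilu and J. Gillibert, \emph{Chevalley--Weil theorem and subgroups of class groups}, Israel J. Math. \textbf{226} (2018), 927--956.

\bibitem{BL} Yu. Bilu and F. Luca, \emph{Diversity in parametric families of number fields}, arXiv:1607.00904.

\bibitem{COS} T. Cochrane, M. Ostergaard, and C. Spencer, \emph{Cauchy--Davenport theorem for abelian groups and diagonal congruences}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3339--3345.

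\bibitem{Dav} H. Davenport, \emph{On the addition of residue classes}, J. London Math. Soc. \textbf{10} (1935), 30--32.

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 421--443.

\bibitem{GL} J. Gillibert and A. Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

\bibitem{Kim} I. Kimura, \emph{Real quadratic fields whose tame kernel has order divisible by a given prime}, arXiv:2612.43747.

\bibitem{KL} K. Kulkarni and A. Levin, \emph{Hilbert's Irreducibility Theorem and ideal class groups of quadratic fields}, Acta Arith. \textbf{205} (2022), 371--380; arXiv:2111.15582.

\bibitem{Lev} A. Levin, \emph{Ideal class groups, Hilbert's irreducibility theorem, and integral points of bounded degree on curves}, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 485--499.

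\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, Braunschweig, 1997.

\bibitem{ST} C. L. Stewart and J. Top, \emph{On ranks of twists of elliptic curves and power-free values of binary forms}, J. Amer. Math. Soc. \textbf{8} (1995), 943--973.

\end{thebibliography}

\end{document}
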